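\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{asu}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The magma equation]{Global existence and singularity formation\\ for the magma equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the magma equation with permeability exponent $n>1$ and bulk viscosity exponent $0\le m\le1$. In one space dimension, we prove that all smooth positive initial data give global solutions if and only if $n+m\ge2$. For smooth data, this answers the global existence question of Simpson, Spiegelman and Weinstein, and the answer is positive in the whole physical range. When $n+m<2$, the porosity can reach zero in finite time. For $m=1$ we also prove global existence in every space dimension. No smallness of the data is assumed.
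\end{abstract}

\maketitle

\section{Introduction}

The magma equation in $d$ space dimensions is
\begin{equation}\label{magma}
\phi_t+\partial_z(\phi^n)-\nabla\cdot\big(\phi^n\nabla(\phi^{-m}\phi_t)\big)=0,\qquad \phi(x,0)=\phi_0(x),
\end{equation}
where $x\in\R^d$, $t\ge0$, and $z=x_d$ is the vertical coordinate. It describes the buoyant rise of melt through a viscous porous rock. The unknown $\phi>0$ is the porosity divided by its background value. The permeability of the rock is $\phi^n$ and its bulk viscosity is $\phi^{-m}$. The physical range of exponents is
\begin{equation}\label{phys}
2\le n\le3,\qquad 0\le m\le1,
\end{equation}
and $(n,m)=(3,0)$ is the classical choice. See \cite{McK,SS,BR} for the derivation and \cite{WS} for computations in three dimensions. In terms of the compaction pressure $p=\phi^{-m}\phi_t$, equation \eqref{magma} becomes
\begin{equation}\label{sys}
\phi_t=\phi^mp,\qquad \phi^mp=\nabla\cdot\big(\phi^n(\nabla p-e_z)\big).
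\end{equation}

The elliptic equation in \eqref{sys} degenerates as $\phi\to0$. So the main question for \eqref{magma} is whether the pores can close in finite time. In this paper we decide this question for $d=1$, and for $m=1$ in all dimensions.

\smallskip
The mathematical theory begins with Simpson, Spiegelman and Weinstein \cite{SSW}. For $d=1$, they proved local well-posedness and the stability of the uniform state. They also proved global existence with large data for a subset of the exponents, and conjectured it for a larger range. Their lower bounds on $\phi$ come from conservation laws (see also \cite{Harris}), in particular from the energy
\begin{equation}\label{energy}
E=\int_\R\Big(\tfrac12\phi^{-2m}\phi_z^2+V(\phi)\Big)dz,\qquad V''(\phi)=\phi^{-n-m},\quad V(1)=V'(1)=0.
\end{equation}
When $m<1$ and $n+3m<4$, a bound on $E$ does not keep $\phi$ away from zero. Indeed, a profile with $\phi^{1-m}=|z|^\alpha$ near $z=0$ has finite energy if $\alpha$ is slightly larger than $1/2$. This happens for both $(n,m)=(3,0)$ and $(n,m)=(2,0)$.

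Simpson and Weinstein \cite{SW} later obtained global solutions near small solitary waves. In higher dimensions, Ambrose, Simpson, Wright and Yang \cite{ASWY} proved local well-posedness and constructed solitary waves. Bachmayr, Boisser\'ee and Kreusser \cite{BBK} gave a local theory for related models with discontinuous porosity. To our knowledge, global existence for large data has remained open for $(3,0)$ and $(2,0)$ on the line, and for all exponents in \eqref{phys} on $\R^d$ with $d\ge2$.

\smallskip
Our approach comes from the vacuum problem in gas dynamics. Cai, Chen and Wang \cite{CCW}, extending an idea of Chen \cite{Chen}, found an invariant domain which bounds gradient variables from one side only. Such a domain allows arbitrarily strong compression, yet it yields a time-dependent lower bound on density.

We find an invariant domain of this kind for \eqref{magma}. In one dimension the melt flux is always positive, and as a result $\phi^{-m}\phi_z-t$ decreases in time at each point. Since \eqref{magma} is nonlocal, there are no characteristics along which this bound can be integrated. Instead we insert it into differential inequalities in the variable $z$, one of them of Riccati type. They show that $p$ cannot be very negative where $\phi$ is small, provided $n+m\ge2$.

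When $n+m<2$ we use a second invariant domain, in which the gradient is bounded from below and the flux from above. In this domain a wedge-shaped profile descends without flattening. It leaves behind a sequence of ever less permeable layers, and these accumulate in finite time.

Section 2 states the results. Section 3 treats local existence, and Section 4 gives the invariant domain and the upper bounds. The lower bounds on porosity are proved in Section 5, and singularity formation in Section 6.

\section{Main results}

We fix an integer $k>\frac d2+1$. For $d=1$ this means $k\ge2$.

\begin{asu}\label{asu}
The initial datum satisfies $\phi_0-1\in H^k(\R^d)$ and $\inf\phi_0>0$.
\end{asu}

\begin{definition}
A classical solution of \eqref{magma} on $[0,T)$ is a positive function $\phi$ with $\phi-1\in C^1([0,T);H^k)$ and $p\in C([0,T);H^{k+1})$, which satisfies \eqref{sys} and the initial condition.
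\end{definition}

We first record the local theory. Local existence goes back to \cite{SSW,ASWY}. We include a proof because we need a continuation criterion which involves no derivatives.

\begin{thm}\label{thm_loc}
Let $n>0$ and $0\le m\le1$. Under Assumption \ref{asu}, there is a unique classical solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\phi$ or $1/\phi$ is unbounded on $\R^d\times[0,T^*)$.
\end{thm}

Our first main theorem gives global existence on the line.

\begin{thm}\label{thm_glob}
Let $d=1$, $0\le m<1$ and $n+m\ge2$. Under Assumption \ref{asu}, we have $T^*=\infty$, and $\phi$ and $p$ are uniformly bounded. If $n+m>2$, there is $c>0$, depending on $n$, $m$ and $\phi_0$, such that
\begin{equation}\label{rate}
\phi(z,t)\ge c\,\big((2+t)\ln(2+t)\big)^{-\frac{2}{n+m-2}}.
\end{equation}
\end{thm}

For $m=1$ there is no restriction on the dimension.

\begin{thm}\label{thm_multi}
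Let $d\ge1$, $m=1$ and $n>0$. Under Assumption \ref{asu}, we have $T^*=\infty$. If $\phi_0-1$ has compact support, then $\|\ln\phi(\cdot,t)\|_{L^\infty}\le Ke^{Kt}$ for some constant $K$.
\end{thm}

The last theorem shows that the condition $n+m\ge2$ is sharp.

\begin{thm}\label{thm_sing}
Let $d=1$, $0\le m<1$ and $1<n<2-m$. There are positive data $\phi_0\in1+C_c^\infty(\R)$ for which $T^*<\infty$. For these solutions $\phi$ and $p$ remain bounded, and $\phi(z^*,t)\to0$ as $t\to T^*$ at some point $z^*$.
\end{thm}

Hence, for $d=1$, $n>1$ and $0\le m\le1$, every classical solution is global if and only if $n+m\ge2$. This condition holds throughout \eqref{phys}. It is equivalent to $V(0)=\infty$ in \eqref{energy}.

\begin{remark}
The local theory of \cite{SSW} also admits data in $1+H^1(\R)$. Our proof of Theorem \ref{thm_glob} uses an upper bound on $\phi_0'$, and when $n+m=2$ also its continuity. We make no claim for general $H^1$ data. We also do not treat $m<1$ when $d\ge2$.
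\end{remark}

\section{Local existence}

\begin{proof}[Proof of Theorem \ref{thm_loc}]
Let $\mathcal O=\{\phi\in1+H^k:\inf\phi>0\}$ and $\mathcal L_\phi=\phi^m-\nabla\cdot\phi^n\nabla$. For $\phi\in\mathcal O$ and $f\in H^{k+1}$, coercivity gives $\|f\|_{H^1}\le K\|\mathcal L_\phi f\|_{H^{-1}}$.

Now pair $\partial^\alpha\mathcal L_\phi f$ with $\partial^\alpha f$ for $|\alpha|\le k$, and use Moser's inequality
\[
\|[\partial^\alpha,a]g\|_{L^2}\le K\big(\|\nabla a\|_{L^\infty}\|g\|_{H^{k-1}}+\|\nabla a\|_{H^{k-1}}\|g\|_{L^\infty}\big).
\]
After absorbing $\|f\|_{H^k}$ by interpolation between $H^1$ and $H^{k+1}$, we get
\begin{equation}\label{tame}
\|f\|_{H^{k+1}}\le K\big(\|\mathcal L_\phi f\|_{H^{k-1}}+\|\phi-1\|_{H^k}\|f\|_{W^{1,\infty}}\big),
\end{equation}
where $K$ depends on $\phi$ only through the sup norms of $\phi$, $1/\phi$ and $\nabla\phi$.

Since $H^k\subset W^{1,\infty}$, the last term in \eqref{tame} can also be absorbed, with a constant depending on $\|\phi-1\|_{H^k}$. By the method of continuity, $\mathcal L_\phi:H^{k+1}\to H^{k-1}$ is an isomorphism. It depends smoothly on $\phi$. Thus \eqref{sys} is the ordinary differential equation
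\[
\phi_t=-\phi^m\mathcal L_\phi^{-1}\partial_z(\phi^n)
\]
on $\mathcal O$, and Picard's theorem gives a unique maximal solution.

Suppose that $T^*<\infty$ while $\phi$ and $1/\phi$ are bounded. Put
\begin{equation}\label{psi}
\psi=\int_1^\phi u^{-m}\,du,\qquad\text{so that}\qquad\psi_t=p.
\end{equation}
All the following bounds are uniform on $[0,T^*)$. We have $\|p\|_{H^1}\le K\|\phi-1\|_{L^2}$, so both norms are bounded by Gronwall's inequality. The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT}, applied on unit balls, bounds $p$ in $C^\alpha(\R^d)$ for some $\alpha>0$. By \eqref{psi}, $\phi$ is then bounded in $C^\alpha$. The Schauder estimate \cite[Theorem 8.32]{GT} now bounds $p$ in $C^{1,\alpha}$, and \eqref{psi} bounds $\nabla\phi$ in $L^\infty$. (For $d=1$ both estimates are elementary.)

Therefore \eqref{tame} gives $\|\phi_t\|_{H^k}\le K\|\phi-1\|_{H^k}$. So $\phi$ has a limit in $\mathcal O$ as $t\to T^*$, which contradicts maximality.
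\end{proof}

\section{An invariant domain on the gradient: upper bounds}

In this section $d=1$, $0\le m<1$ and $n>1$. We introduce the melt flux $F$ and a variable $w$ which takes the place of $\phi$:
\[
F=\phi^n(1-p_z),\qquad w=\phi^{1-m}.
\]
By \eqref{sys}, $\phi_t=-F_z=\phi^mp$. In particular $F$ is $C^2$ in $z$.

\begin{lma}\label{lem_upper}
There is $K_0\ge1$, depending only on $n$, $m$ and an upper bound for the initial energy \eqref{energy}, such that every classical solution satisfies
\[
0<F\le K_0,\qquad p_z<1,\qquad w\le K_0,\qquad |p|\le K_0.
\]
\end{lma}

\begin{proof}
With $\psi$ as in \eqref{psi}, we have
\[
\big(\tfrac12\psi_z^2+V(\phi)\big)_t=\psi_z(1-F\phi^{-n})-V'(\phi)F_z=\big(\psi-FV'(\phi)\big)_z.
\]
So $E$ is conserved. The set where $\phi\notin[\frac12,2]$ has measure at most $E_1=E/\min\{V(\frac12),V(2)\}$. Since $\|\psi_z\|_{L^2}^2\le2E$, this bounds $\psi$, and hence $w$, from above.

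Next, $F\to1$ as $|z|\to\infty$. At a local minimum of $F$ we have $p=0$ and $0\le F_{zz}=-\phi^mp_z$, so $F\ge\phi^n$ there. In the same way $F\le\phi^n$ at a local maximum. Hence $0<F\le\sup\phi^n$. The positivity of $F$ means $p_z<1$.

Finally, suppose $|p(z_0)|=2h$. Because $p_z<1$, either $p\ge h$ on $[z_0-h,z_0]$, or $p\le-h$ on $[z_0,z_0+h]$. Integrating $F_z=-\phi^mp$ over this interval gives $\sup F\ge\frac12h(h-E_1)$. This bounds $h$.
\end{proof}

From now on, whenever $m<1$, we use $(1-m)t$ as the time variable and still call it $t$. We set
\[
\beta=\frac m{1-m},\qquad\nu=\frac n{1-m},\qquad s=\nu-\beta.
\]
Then $s>1$ because $n>1$, and $s-2$ has the sign of $n+m-2$. The equations become
\begin{equation}\label{wsys}
w_t=p,\qquad F_z=-w^\beta p,\qquad p_z=1-Fw^{-\nu}.
\end{equation}
The gradient variable $w_z$ therefore satisfies
\begin{equation}\label{inv}
\partial_t(w_z-t)=-Fw^{-\nu}<0.
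\end{equation}
So for every constant $M$, the set $\{w_z\le M+t\}$ is an invariant domain. It is invariant at each point $z$ separately.

\begin{lma}\label{lem_point}
If $T^*<\infty$, there is a point $z^*$ such that $w(z^*,t)\to0$ as $t\to T^*$.
\end{lma}

\begin{proof}
Since $|w_t|\le K_0$, the functions $w(\cdot,t)$ converge uniformly as $t\to T^*$. The limit is continuous and tends to $1$ at infinity. Its infimum is zero by Theorem \ref{thm_loc}, so it vanishes somewhere.
\end{proof}

\section{Lower bound of porosity}

In the first three subsections, $d=1$, $m<1$ and $s\ge2$.

\subsection{From the gradient bound to a pressure bound}

An upper bound on $w_z$ forces $w$ to be small just above any point where it is small. The next lemma shows that such a layer limits the rate of compaction. Put $\delta=1/(2\nu)$.

\begin{lma}\label{lem_right}
Suppose that at some time $w_z\le L$ on $[z_0,z_0+r]$, where $L,r>0$. Let
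\[
W(z)=w(z_0)+L(z-z_0),\qquad\ell=W^{s/2},
\]
and assume $LW^{s/2-1}\le\delta$ on this interval. Then
\begin{equation}\label{right}
-p(z_0)\le w(z_0)^{s/2}\Big(4+B\exp\Big(-\int_{z_0}^{z_0+r/2}\frac{dz}{4\ell}\Big)\Big),
\end{equation}
where $B=K_0/\ell(z_0+\frac r2)+2K_0/r$.
\end{lma}

\begin{proof}
Let $G=Fw^{-\beta}>0$. By \eqref{wsys},
\[
-p_z=Gw^{-s}-1,\qquad G_z\ge-p-\beta LG/w.
\]
Since $w\le W$, we have $L/(w\ell)\le\delta w^{-s}$ and $\ell^{-2}\le w^{-s}$. Also $0\le\ell'\le s\delta/2\le\frac14$. Hence $U=-p+G/(2\ell)$ satisfies
\[
U_z\ge\frac G{w^s}\Big(1-\frac{\beta\delta}2-\frac{s\delta}4\Big)-1-\frac p{2\ell}
\ge\frac G{4\ell^2}-1-\frac p{2\ell}=\frac U{2\ell}-1.
\]
For $Y=U/\ell$ it follows that $Y_z\ge(Y-4)/(4\ell)$ wherever $Y\ge0$.

We have $-p(z_0)\le\ell(z_0)Y(z_0)$, so we may assume $Y(z_0)>4$. Then on the whole interval
\begin{equation}\label{Ygrow}
Y(z)-4\ge(Y(z_0)-4)\exp\int_{z_0}^z\frac{dz'}{4\ell}.
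\end{equation}
By the mean value theorem, there is $z_1\in[z_0+\frac r2,z_0+r]$ at which $Gw^{-s}=1-p_z\le1+4K_0/r$. At this point $Y\le K_0/\ell+\frac12+2K_0/r\le4+B$. Taking $z=z_1$ in \eqref{Ygrow} proves \eqref{right}.
\end{proof}

\subsection{Lower bound when $n+m>2$}

Here $s>2$. Let $M=\max\{1,\sup w_z(\cdot,0)\}$ and $L=M+t$. By \eqref{inv}, $w_z\le L$ everywhere. Put
\[
W_*=(\delta/L)^{\frac2{s-2}},\qquad X=w^{1-s/2}=\phi^{-\frac{n+m-2}2}.
\]

Suppose $w(z_0,t)\le W_*/4$. We apply Lemma \ref{lem_right} with $r=(W_*-w(z_0,t))/L$. Then $r\ge W_*/(2L)$ and $W(z_0+\frac r2)\ge W_*/2$. So $B\le KL^q$, where $K$ and $q$ do not depend on $z_0$ or $t$.

The interval $[z_0,z_0+\frac r2]$ contains an interval of length $w(z_0,t)/L$ on which $W\le2w(z_0,t)$. Hence the integral in \eqref{right} is at least $2^{-s/2-2}X(z_0,t)/L$.

Consequently, there is a constant $K'$ such that
\[
X\ge K'L\ln(2+L)\quad\Longrightarrow\quad-p\le5w^{s/2}\quad\Longrightarrow\quad X_t\le5\big(\tfrac s2-1\big).
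\]
Here $K'$ is taken so large that the first inequality implies $w\le W_*/4$. Integrating in time at each fixed $z$, we obtain $X\le K(2+t)\ln(2+t)$ on $[0,T^*)$. This is \eqref{rate}, and Lemma \ref{lem_point} gives $T^*=\infty$.

\subsection{Lower bound when $n+m=2$}

Now $s=2$, and Lemma \ref{lem_right} requires the small slope $L\le\delta$. We show that this condition holds automatically near a point where $w$ tends to zero.

Suppose $T^*<\infty$. Let $z^*$ be given by Lemma \ref{lem_point}, and put $L=M+T^*$ with $M$ as above. By \eqref{wsys}, the ratio $y=-p/F$ satisfies the Riccati equation
\[
y_z=w^{-\nu}-\frac1F-w^\beta y^2.
\]

Fix $t<T^*$ and let $h=w(z^*,t)/2$. Since $w_z\le L$, we have $w\ge h$ on $[z^*-h/L,z^*]$. Thus $y_z\le h^{-\nu}-h^\beta y^2$ there. As $\nu=\beta+2$, the function
\[
h^{1-\nu}+\frac1{h^\beta(z-z^*+h/L)}
\]
is a supersolution, and it is infinite at the left endpoint. By comparison, $y(z^*,t)\le(1+L)h^{1-\nu}$.

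Together with \eqref{inv}, this gives at $z=z^*$
\[
-\partial_t\ln w\le2^{\nu-1}(1+L)Fw^{-\nu}=2^{\nu-1}(1+L)\,\partial_t(t-w_z).
\]
Since $w(z^*,t)\to0$, we conclude that $w_z(z^*,t)\to-\infty$.

By continuity, we can choose $t_1<T^*$ and $r>0$ such that $w_z(\cdot,t_1)\le-T^*$ on $[z^*,z^*+r]$. By \eqref{inv}, $w_z\le0$ on this interval for all $t\in[t_1,T^*)$. Lemma \ref{lem_right}, with $\delta$ in place of $L$, now gives
\[
-w_t(z^*,t)\le\Big(4+\frac{2K_0}{\delta r}+\frac{2K_0}r\Big)w(z^*,t),\qquad t_1\le t<T^*.
\]
So $w(z^*,t)$ cannot tend to zero. This contradiction completes the proof of Theorem \ref{thm_glob}.

\subsection{Bounds when $m=1$ in any dimension}

Now $\psi=\ln\phi$ and $\psi_t=p$, so it is enough to bound $p$. In place of the inequality $p_z<1$, we use barriers of slope one. They work for every porosity.

\begin{lma}\label{lem_slab}
For every $\rho>0$, we have $\sup_{|z|\le\rho}|p|\le\sup_{|z|=\rho}|p|+2\rho$.
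\end{lma}

\begin{proof}
Let $Q=p-z-\rho-\sup_{|z|=\rho}|p|$. Then $Q\le0$ on $|z|=\rho$, and $\limsup Q\le0$ at infinity in the slab $|z|\le\rho$. At a positive maximum of $Q$ in the slab we would have $p>0$, but also
\[
\phi p=\nabla\cdot(\phi^n\nabla Q)=\phi^n\Delta Q\le0.
\]
So $Q\le0$. The lower bound follows in the same way from $p-z+\rho+\sup_{|z|=\rho}|p|$.
\end{proof}

\begin{lma}\label{lem_ext}
There are $\kappa\in(0,1)$ and $K_1,K_2\ge1$, depending only on $d$ and $n$, with the following property. Suppose $R\ge1$ and $|\psi|\le1$ for $|z|\ge R$. Then at every point $x_0$ whose height satisfies $|z_0|\ge R$,
\begin{equation}\label{ext}
|p(x_0)|\le K_1\sup_{|z|\ge R}e^{-\kappa|x-x_0|}|\psi(x)|+K_1\|p\|_{L^\infty}e^{-\kappa(|z_0|-R)}.
\end{equation}
Moreover $\|p\|_{L^\infty}\le K_2R$.
\end{lma}

\begin{proof}
If $|z_0|\le R+2$, then \eqref{ext} holds for any $K_1\ge e^2$. Otherwise, let
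\[
\omega=e^{-2\kappa|x-x_0|},\qquad g=\omega\min\{1,(|z|-R)_+\},\qquad S=\{R\le|z|\le R+1\}.
\]
We multiply $\mathcal L_\phi p=-\partial_z(\phi^n-1)$ by $g^2p$ and integrate. On the support of $g$ we have $e^{-1}\le\phi\le e$. So the Cauchy--Schwarz inequality gives
\[
\int g^2p^2\le K\int g^2\psi^2+K\int|\nabla g|^2p^2,
\]
with $K$ depending only on $n$. Since $|\nabla g|\le2\kappa g+\omega\mathbf 1_S$, for small $\kappa$ we get
\[
\int g^2p^2\le K\int_{|z|\ge R}\omega^2\psi^2+K\|p\|_{L^\infty}^2\int_S\omega^2.
\]
On the unit ball $B_1$ centered at $x_0$, the local boundedness estimate \cite[Theorem 8.17]{GT} reads
\[
|p(x_0)|\le K\big(\|p\|_{L^2(B_1)}+\|\psi\|_{L^\infty(B_1)}\big).
\]
The last two inequalities prove \eqref{ext}.

Now choose $h$ with $K_1e^{-\kappa h}=\frac12$. By \eqref{ext} and Lemma \ref{lem_slab} with $\rho=R+h$,
\[
\|p\|_{L^\infty}\le K_1+\tfrac12\|p\|_{L^\infty}+2(R+h).
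\]
This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_multi}]
Fix a finite $T\le T^*$ and let $\eps=\frac12e^{-2K_1T}$. Choose $R_0\ge1$ such that $|\psi(x,0)|\le\eps/2$ for $|z|\ge R_0$. Put
\[
\lambda=\frac{8K_1K_2}\kappa,\qquad R(t)=R_0e^{\lambda t},\qquad\Psi(z,t)=\eps e^{2K_1t}+\tfrac12e^{-\kappa(|z|-R(t))}.
\]
On $\Omega=\{|z|\ge R(t),\ 0\le t<T\}$ we have $\eps\le\Psi\le1$.

Suppose that $|\psi|\le\Psi$ in $\Omega$ up to some time. Note that $e^{-\kappa|x-x_0|}\Psi(z,t)\le\Psi(z_0,t)$. So Lemma \ref{lem_ext} gives, in $\Omega$ up to that time,
\[
|p|\le K_1\Psi+K_1K_2R(t)e^{-\kappa(|z|-R(t))}\le\tfrac12\Psi_t.
\]
If $(x,t)\in\Omega$, then $(x,t')\in\Omega$ for all $t'\le t$. Integrating $\psi_t=p$, we obtain the stronger bound
\[
|\psi(x,t)|\le\tfrac\eps2+\tfrac12\big(\Psi(z,t)-\Psi(z,0)\big)\le\tfrac12\Psi(z,t).
\]
Since $\psi$ is continuous in time with values in $L^\infty$, it follows that $|\psi|\le\Psi$ in all of $\Omega$.

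Hence $\|p(\cdot,t)\|_{L^\infty}\le K_2R_0e^{\lambda t}$ for $t<T$, and $\psi$ is bounded on $[0,T)$. Theorem \ref{thm_loc} shows that $T^*=\infty$. If $\phi_0-1$ has compact support, then $R_0$ can be chosen independently of $T$, and the stated bound follows.
\end{proof}

\section{Singularity formation}

In this section we prove Theorem \ref{thm_sing}. We use the system \eqref{wsys}, now with $1<s<2$.

\subsection{Initial data and scales}

For small $\eps>0$, choose $w_0=\phi_0^{1-m}$ such that $w_0-1\in C_c^\infty(-3,3)$ and
\[
0<w_0\le1,\qquad|w_0'|\le1,\qquad w_0\le\eps\ \text{ on }[-1,\eps],\qquad w_0(z)=z\ \text{ on }[\eps,\tfrac12].
\]
Since $n+m<2$, the function $V$ is bounded on $(0,1]$. So the energy is bounded independently of $\eps$, and so is the constant $K_0$ in Lemma \ref{lem_upper}. All constants below depend only on $n$ and $m$.

Fix $\sigma$ with $\max\{\frac12,s-1\}<\sigma<\frac s2$. Then fix $\eta>0$ so small that
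\[
2\sigma>1+\eta,\qquad\sigma(1+\eta)<1,\qquad\gamma:=\frac{\beta+\sigma}{1+\eta}>\nu-1.
\]
The number $\theta=\gamma+1-\nu$ satisfies $0<\theta<\min\{1,\gamma\}$. Let $J$ be an integer with $\sigma(1+\eta)^{J+1}>1$. For $j\ge-J$, define
\[
H_j=\eps^{(1+\eta)^j},\qquad D_j=H_j^\sigma,\qquad I_j=[z_{j-1},z_j],
\]
where $z_0=\eps$ and $z_j-z_{j-1}=D_j$. As $\eps\to0$, we have $H_j\to0$ uniformly in $j$, and $\sum_jD_j\to0$.

We will show that $w$ drops to the level $H_j$ on each interval $I_j$ in turn.

\subsection{Two estimates at a fixed time}

The first lemma says that a layer of low porosity transmits little flux and little pressure.

\begin{lma}\label{lem_layer}
There is a constant $K_3$ such that the following holds for small $\eps$ and all $j\ge-J$. If at some time $w\le2H_j$ on $I_j$, then at that time
\[
F(z_j)\le K_3H_{j+1}^\gamma,\qquad\text{and}\qquad p\le3D_j\ \text{ on }I_{j+1}.
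\]
\end{lma}

\begin{proof}
By \eqref{wsys}, $\int_{I_j}Fw^{-\nu}\le1+2K_0$. Since $H_j^s\le D_j^2$, this gives
\[
\min_{I_j}F\le KH_j^\nu/D_j\le KH_j^\beta D_j.
\]
Also $|F_z|\le K_0(2H_j)^\beta$ on $I_j$. The first claim follows, because $H_j^\beta D_j=H_{j+1}^\gamma$.

For the second claim, let $Q=p-(z-z_{j-1})$. Then $Q\le p$ on $I_j$, and $Q_z=-Fw^{-\nu}<0$. It is enough to prove $Q(z_j)\le D_j$, so we may assume $Q>0$ on $I_j$.

Let $[x,x']\subset I_j$ have length $h$, and put $b(z)=\int_z^{x'}w^\beta$. Since $F(x')>0$, integrating $F_z=-w^\beta p$ gives $F\ge Q(x')b$ on $[x,x']$. Therefore
\[
Q(x)\ge Q(x')\,\mathcal I,\qquad\text{where }\ \mathcal I=\int_x^{x'}bw^{-\nu}\,dz.
\]
We claim that $\mathcal I\ge ch^2H_j^{-s}$. For $\beta=0$ this is immediate. For $\beta>0$, apply H\"older's inequality to the identity
\[
1=(bw^{-\nu})^{\frac\beta{\nu+\beta}}\,(w^\beta b^{-\beta/\nu})^{\frac\nu{\nu+\beta}}.
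\]
Since $\int_x^{x'}w^\beta b^{-\beta/\nu}=\frac\nu s\,b(x)^{s/\nu}$, we obtain $h^{\nu+\beta}\le K\mathcal I^\beta(H_j^\beta h)^s$. As $\nu+\beta-s=2\beta$, this proves the claim.

Now fix an integer $N$ with $N(s-2\sigma)>\sigma$, and divide $I_j$ into $N$ equal parts. Applying the estimate on each part, we find
\[
Q(z_j)\le K_0\big(c^{-1}N^2H_j^{s-2\sigma}\big)^N\le D_j
\]
for small $\eps$.
\end{proof}

Put $\Gamma=K_3+2^\beta K_0+2K_0^{\beta+2}$. The second lemma says that a wedge which receives little flux from below must descend.

\begin{lma}\label{lem_wedge}
There are constants $a,r\in(0,\frac18)$ with the following property. Let $K_0t\le r/2$ and $x\in[\eps,r]$. If at time $t$
\[
w_z\ge\tfrac12\ \text{ on }[x,\tfrac12]\qquad\text{and}\qquad F(x)\le\Gamma w(x)^\gamma,
\]
then $p(x)\le-a$.
\end{lma}

\begin{proof}
Since $|w_t|\le K_0$, we have $w\ge\frac18$ on $[\frac14,\frac12]$, and $w(x)\le2r$.

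We first show that the maximum of $F$ on $[\frac14,\frac12]$ is at least a constant $c_0>0$, independent of $r$. If $F\le\frac128^{-\nu}$ on this interval, then $p_z\ge\frac12$ there. So either $p\le-\frac1{32}$ on $[\frac14,\frac5{16}]$, or $p\ge\frac1{32}$ on $[\frac7{16},\frac12]$. In both cases the positive function $F$ varies by at least $8^{-\beta}/512$. This gives $c_0$.

Let $A(z)=\max_{[x,z]}(-p)_+$. Using \eqref{wsys} and $w_z\ge\frac12$, we have on $[x,\frac12]$
\begin{equation}\label{Fwedge}
F(z)\le F(x)+2A(z)w(z)^{\beta+1}.
\end{equation}
We insert this into $-p_z\le Fw^{-\nu}$ and integrate. Since $\nu>1$,
\[
A(z)\le A(x)+\frac{2\Gamma}{\nu-1}w(x)^\theta+2\int_x^zAw^{1-s}\,dz'.
\]
Because $s<2$, the integral $\int_x^{1/2}w^{1-s}\,dz$ is at most $2K_0^{2-s}/(2-s)$. Gronwall's inequality and \eqref{Fwedge} then give
\[
c_0\le K\big(A(x)+w(x)^\theta\big)\le K\big(A(x)+(2r)^\theta\big),
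\]
with $K$ independent of $r$. For small $r$ we conclude that $A(x)\ge c_0/(2K)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_sing}}

Let $\Lambda=6/a$ and $T_0=\Lambda D_1$. Suppose that the classical solution exists on $[0,T_0]$. We derive a contradiction when $\eps$ is small.

By the choice of $\sigma$, $\eta$ and $J$, we may assume that every $I_j$ lies in $[-1,r]$, that $K_0T_0\le\min\{H_{-J},r/2\}$, and that for all $j\ge-J$
\begin{equation}\label{small}
H_j\le D_{j+1}\le\tfrac12D_j,\qquad3\Lambda D_j^2\le H_{j+1}.
\end{equation}
By \eqref{inv}, we have $w_z\le2$ for $t\le T_0$.

\smallskip
\emph{Step 1. A lower bound on the gradient.} Consider the conditions
\begin{equation}\label{dom}
F\le\Gamma w^\gamma,\qquad p\le-a.
\end{equation}
Suppose they hold at a point $z\in[\eps,r]$ during $(0,t]$, where $t\le T_0$. By \eqref{inv},
\begin{equation}\label{slope}
w_z(z,t)\ge1-\frac\Gamma a\int_{w(z,t)}^{w(z,0)}u^{\theta-1}\,du\ge1-\frac\Gamma{a\theta}(K_0T_0)^\theta\ge\frac34
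\end{equation}
for small $\eps$. If $z\in[r,\frac12]$, then $w\ge r/2$. So $w_z\ge1-K_0T_0(2/r)^\nu\ge\frac34$ there, with no further condition.

\smallskip
\emph{Step 2. The induction statement.} We construct times $0=t_0<t_1<\cdots$ with the following properties, where $T_j=t_j+\Lambda D_{j+1}$:
\begin{itemize}
\item[(i)] $T_j\le T_0$ and $w(z_j,t_j)=H_j$;
\item[(ii)] $w\le2H_j$ on $I_j\times[t_j,T_j]$;
\item[(iii)] \eqref{dom} holds on $[z_j,r]\times(0,t_j]$.
\end{itemize}

For $j=0$, only (ii) needs proof. On $I_{-J}\times[0,T_0]$ we have $w\le\eps+K_0T_0\le2H_{-J}$. Suppose $w\le2H_i$ on $I_i\times[0,T_0]$ for some $i<0$. Then Lemma \ref{lem_layer} and \eqref{small} give
\[
w\le\eps+3D_iT_0\le2H_{i+1}\quad\text{on }I_{i+1}\times[0,T_0].
\]
After $J$ such steps we obtain (ii) for $j=0$.

\smallskip
\emph{Step 3. Invariance of the wedge.} Assume (i)--(iii) for some $j\ge0$. For $t\in[t_j,T_j]$, call a point $z\in[z_j,\frac12]$ \emph{active} at time $t$ if
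\[
\mu(z,t):=\min_{t_j\le t'\le t}w(z,t')\ge H_{j+1}.
\]
By Step 1 and (iii), $w_z(\cdot,t_j)\ge\frac34$ on $[z_j,\frac12]$. So by (i), all these points are active at time $t_j$. By (ii), Lemma \ref{lem_layer} and \eqref{small},
\begin{equation}\label{stay}
z\in I_{j+1},\quad\mu(z,t)\le H_{j+1}\quad\Longrightarrow\quad w(z,t)\le2H_{j+1}.
\end{equation}

Let $t_{j+1}$ be the first time in $[t_j,T_j]$ at which $w(z_{j+1},\cdot)=H_{j+1}$. If there is no such time, let $t_{j+1}=T_j$. We claim that $w_z>\frac12$ at all active points for $t\le t_{j+1}$.

The active pairs $(z,t)$ form a compact set. So if the claim fails, it fails at a first time $\bar t>t_j$. A point which is active at time $\bar t$ was active at all earlier times. Hence $w_z\ge\frac12$ at all active points for $t\le\bar t$.

Fix $t\in[t_j,\bar t]$. The function $\mu(\cdot,t)$ is increasing near each active point. So the active points form an interval $[\zeta,\frac12]$, and $\zeta\le z_{j+1}$. By \eqref{stay}, $w\le2H_{j+1}$ on $[z_j,\zeta)$. For an active point $z$, Lemma \ref{lem_layer} therefore gives
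\begin{align*}
F(z)&\le F(z_j)+K_0\int_{z_j}^zw^\beta\,dz'\\
&\le K_3H_{j+1}^\gamma+K_0D_{j+1}(2H_{j+1})^\beta+2K_0w(z)^{\beta+1}\le\Gamma w(z)^\gamma.
\end{align*}
Here we used $H_{j+1}\le w(z)\le K_0$ and $\gamma<\beta+\sigma<\beta+1$.

By Lemma \ref{lem_wedge}, \eqref{dom} holds at all active points $z\le r$ for $t\le\bar t$. Together with (iii) and Step 1, this gives $w_z\ge\frac34$ at all active points at time $\bar t$. This contradiction proves the claim. The same argument now shows that, for all $t\in[t_j,t_{j+1}]$, the interval $[z_{j+1},\frac12]$ is active and \eqref{dom} holds on $[z_{j+1},r]$. This is (iii) for $j+1$.

\smallskip
\emph{Step 4. End of the induction.} Since $w_z\le2$, we have $w(z_{j+1},t_j)\le H_j+2D_{j+1}\le3D_{j+1}$. At $z_{j+1}$ we know that $w_t\le-a$ until time $t_{j+1}$. Hence
\[
t_{j+1}-t_j\le3D_{j+1}/a=\tfrac12\Lambda D_{j+1}.
\]
So $t_{j+1}<T_j$, and therefore $w(z_{j+1},t_{j+1})=H_{j+1}$. By \eqref{small}, $T_{j+1}\le T_j$. This proves (i) for $j+1$.

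At time $t_{j+1}$, the function $w$ is strictly increasing on the active interval and equals $H_{j+1}$ at $z_{j+1}$. So no point of $[z_j,z_{j+1})$ is active. Thus $\mu\le H_{j+1}$ on $I_{j+1}\times[t_{j+1},T_j]$, and \eqref{stay} gives (ii) for $j+1$.

We have shown that $w(z_j,t_j)=H_j\to0$, with $t_j\le T_0$ for all $j$. This is impossible for a classical solution on $[0,T_0]$. Hence $T^*\le T_0$. The remaining assertions of Theorem \ref{thm_sing} follow from Lemmas \ref{lem_upper} and \ref{lem_point}. \qed

\end{document}
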